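\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\cHom}{\mathcal{H}om}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\fracp#1{\langle #1 \rangle}

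\begin{document}

\title[Dubrovin's conjecture for Geigle--Lenzing spaces]
{\textbf{Dubrovin's conjecture for Geigle--Lenzing projective spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

Quantum cohomology is built from counts of rational curves, and the derived
category is built from coherent sheaves. In 1998 Dubrovin \cite{Du} predicted
that the first splits into points exactly when the second does. He stated the
prediction for Fano manifolds, and Bayer \cite{Ba} proposed to drop the Fano
condition. It makes sense for every smooth Deligne--Mumford stack $X$ with
projective coarse space.

\medskip
{\bf Dubrovin's Conjecture:} {\em The big quantum cohomology of $X$ is
generically semi-simple if and only if $D^b(X)$ has a full exceptional
collection. In that case the Stokes matrix of the quantum connection is the Gram
matrix of such a collection.}
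\medskip

Dubrovin also predicted the central connection matrix. The precise form of this
part is due to Galkin--Golyshev--Iritani \cite{GGI} and Cotti--Dubrovin--Guzzetti
\cite{CDG}. For orbifolds it uses the Gamma integral structure of
Iritani \cite{Ir2}.

\medskip
{\bf Gamma Conjecture II:} {\em At a semi-simple point, the asymptotically
exponential flat sections of the quantum connection are the flat sections attached
to a full exceptional collection (see Definition \ref{def:gamma}).}
\medskip

A smooth projective variety with semi-simple quantum cohomology is rationally
connected (see \cite[Proposition 2.2]{LZZ}). For orbifolds the range of the two
conjectures is wider, because an orbifold with ample canonical class can have a
full exceptional collection. The basic examples are the following. Let $n,m\geq 1$,
let $H_1,\dots,H_m\subset\PP^n$ be hyperplanes in general position, and let
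$d_1,\dots,d_m\geq 2$ be integers. The {\em Geigle--Lenzing projective space} $X$
is obtained from $\PP^n$ by taking a $d_i$-th root of each $H_i$. For $n=1$ these
are the weighted projective lines of \cite{GL}. They have tilting bundles and full
exceptional collections in every dimension \cite{HIMO}. Put
\[
\delta=n+1-\sum_{i=1}^m\Big(1-\frac1{d_i}\Big).
\]
Then $X$ is Fano, Calabi--Yau or of general type according as $\delta$ is
positive, zero or negative. For $m\leq n+1$ it is toric. For larger $m$ it is the
quotient of a Fermat complete intersection by its diagonal symmetries.

In this article we prove both conjectures for all of these orbifolds
(Theorem \ref{thm:main}).

\begin{theorem}
Let $X$ be a Geigle--Lenzing projective space, of any dimension and with any
weights. Then,
\begin{itemize}
\item[(1)] The big quantum product converges near the large radius limit.
\item[(2)] It is generically semi-simple.
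\item[(3)] Gamma Conjecture II holds. In particular, the Stokes matrix is the Gram
matrix of a full exceptional collection.
\end{itemize}
\end{theorem}

We make no claim about the conjectures outside this class.

Let us describe what was known. The Stokes data were determined for projective
spaces by Guzzetti \cite{Gu}, and Gamma Conjecture II has been proved for
Grassmannians \cite{GGI, CDG}, quadrics \cite{HK} and toric Fano manifolds
\cite{FZ}, among others. Convergence and semi-simplicity are known for toric
stacks \cite{CCIT4} and for flag varieties \cite{LLYZ}. Iritani \cite{Ir4} compared
Stokes structures with semi-orthogonal decompositions for birational maps of toric
stacks. For weighted projective lines, semi-simplicity is due to Ke \cite{Ke}, the
Stokes matrices in the Fano case to Iwaki--Takahashi \cite{IT}, and lines with
three orbifold points were related to cusp singularities by
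Shiraishi--Takahashi \cite{ST}. In higher dimension, Iritani--Milanov--Ruan--Shen
\cite{IMRS} identified the quantum cohomology of $X$ with the Frobenius manifold of
a singularity when $m=n+2$ and $\delta=0$, which gives (1) and (2) in that case.
To our knowledge, (2) is new for all other non-toric $X$ with $n\geq2$, and (3) is
new for every non-toric $X$ with $n\geq 2$ and for weighted projective lines of
general type with more than three orbifold points.

The main difficulty is the case $\delta<0$. There the $I$-function diverges, and
so do the series that it gives for the central charges. We proceed in three steps.
(i) We bound the gauge transformation which relates the $I$-function to the quantum
connection, using a norm of the kind introduced in \cite{Ir1}. This gives
convergence. It also shows that the divergent series, cut off at degree about
$1/z$, approximates the true flat section with an exponentially small error.
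(ii) We write the truncated series as a Mellin--Barnes integral over a closed
contour and bound it from above for $z>0$. The integral is a perturbation of the
one for a linear stratum of the arrangement, so we can treat it like those of
\cite{Gu, GGI}. (iii) We show that upper bounds along this one ray suffice: they
determine the Stokes filtration, and the Euler pairing then determines the
asymptotic basis. Related ways of recognizing the asymptotic basis appear in
\cite{HK, SS}.

Section 2 fixes the notation and constructs the exceptional collections. In
Section 3 we prove convergence and semi-simplicity. Section 4 contains the growth
estimates, and Section 5 completes the proof of the main theorem.

\section{Geigle--Lenzing projective spaces}

\subsection{Orbifold cohomology}
Let $\pi\colon X\to\PP^n$ be the coarse moduli map. Write $\cO(1)$ for the
pull-back of the hyperplane bundle and put $p=c_1(\cO(1))$. There are line bundles
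$L_i$ with $L_i^{d_i}\cong\cO(1)$, each with a section cutting out a divisor $X_i$
over $H_i$. Put $c=m-n-1$. In $K$-theory we have
\begin{equation}\label{eq:tangent}
T_X=L_1+\dots+L_m-\cO-c\,\cO(1),
\end{equation}
so that $c_1(X)=\delta p$ and $\delta=\sum_i 1/d_i-c$.

The components $X_a$ of the inertia stack $IX$ are indexed by the vectors
$a=(a_1,\dots,a_m)$ with $0\leq a_i<d_i$ whose support $J(a)$ has at most $n$
elements. The component $X_a$ is a copy of $\bigcap_{j\in J(a)}X_j$, and its
distinguished automorphism acts on $L_i$ by $e^{2\pi\ii a_i/d_i}$. For
$J\subset\{1,\dots,m\}$ put
\[
r(J)=n+1-|J|.
\]
The Chen--Ruan cohomology $H$ has the basis $p^l\one_a$ with $0\leq l<r(J(a))$,
which we also denote by $\{\phi_\alpha\}$. Here $\deg(p^l\one_a)=l+\sum a_i/d_i$.
Its dimension is
\begin{equation}\label{eq:rank}
N=\sum_{|J|\leq n}r(J)\prod_{j\in J}(d_j-1).
\end{equation}
The pairing is $(\phi,\phi')=\int_{IX}\phi\cup\operatorname{inv}^*\phi'$. For
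$J=J(a)$ and a power series $F$ we have
\begin{equation}\label{eq:integral}
\int_{X_a}F(p)=\frac{1}{\prod_{j\in J}d_j}\Res_{p=0}\frac{F(p)\,dp}{p^{r(J)}}.
\end{equation}

\subsection{The quantum connection and the Gamma structure}
We use the conventions of \cite[Section 2]{Ir2} and \cite{GGI}. A curve of degree
$k$ in $\PP^n$ is weighted by $Q^k$, and $*$ denotes the big quantum product at
$(y,Q)$, where $y=\sum y^\alpha\phi_\alpha\in H$. The large radius limit is
$y=Q=0$. The quantum connection is
\[
\nabla_{\partial/\partial y^\alpha}=\frac{\partial}{\partial y^\alpha}
+\frac1z\,\phi_\alpha*,\qquad
\nabla_{z\partial_z}=z\partial_z-\frac1z\,\cE*+\mu,
\]
where $\mu=\deg-n/2$ and
$\cE=c_1(X)+\sum(1-\deg\phi_\alpha)y^\alpha\phi_\alpha$. Let
$L(y,Q,z)=1+O(z^{-1})$ be the fundamental solution defined by two-point descendant
invariants. It satisfies $L^{-1}1=1+y/z+O(z^{-2})$ and
\begin{equation}\label{eq:unitary}
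(L(-z)\phi,L(z)\phi')=(\phi,\phi').
\end{equation}
If the quantum product converges near the origin, then so does $L$, for all
$z\in\C^*$. Put $\mathbf L=L\,e^{-p\log Q/z}$. By the divisor equation, this is the
fundamental solution at $(y+p\log Q,1)$.

The {\em Gamma integral structure} attaches to $E\in K(X)$ the flat section
\[
\frs(E)=\mathbf L\,z^{-\mu}z^{c_1(X)}\Psi(E),\qquad
\Psi(E)=(2\pi)^{-n/2}\,\widehat\Gamma_X\cup(2\pi\ii)^{\deg_0}
\operatorname{inv}^*\widetilde{\operatorname{ch}}(E).
\]
Here $\deg_0(p^l\one_a)=l$ and $\widetilde{\operatorname{ch}}$ is the orbifold
Chern character. By \eqref{eq:tangent},
\[
\widehat\Gamma_X|_{X_a}=\Gamma(1+p)^{-c}\prod_{i=1}^m
\Gamma\Big(1-\frac{a_i}{d_i}+\frac{p}{d_i}\Big).
\]
For flat sections put $[s_1,s_2)=(s_1(e^{-\pi\ii}z),s_2(z))$. This is a constant,
and by \cite[Proposition 2.10]{Ir2},
\begin{equation}\label{eq:euler}
[\frs(E),\frs(F))=\chi(E,F).
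\end{equation}

Suppose that the product converges at some point and that $\cE*$ has distinct
eigenvalues $u_1,\dots,u_N$ there. Let $\psi_1,\dots,\psi_N$ be eigenvectors with
$(\psi_j,\psi_j)=1$. A phase $\varphi$ is {\em admissible} if the numbers
$\Im(e^{-\ii\varphi}u_j)$ are distinct, and we then number them in decreasing
order. There is a unique basis of flat sections $Y_1,\dots,Y_N$ such that
$e^{u_j/z}Y_j\to\psi_j$ as $z\to0$ in a sector slightly larger than
$|\arg z-\varphi|\leq\pi/2$. The Stokes matrix is $([Y_i,Y_j))_{i,j}$
(see \cite[Sections 2.5 and 2.6]{GGI}).

\begin{definition}\label{def:gamma}
We say that $X$ satisfies {\em Gamma Conjecture II} if, for some such point and
some admissible phase, there is a full exceptional collection $E_1,\dots,E_N$ with
$Y_j=\frs(E_j)$ for all $j$.
\end{definition}

Moving the point or the phase changes the $Y_j$ by mutations, so the choice does
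not matter (see \cite[Section 4]{GGI}).

\subsection{Exceptional collections}
Let $\Lambda_i$ be the set of the $d_i-1$ integers $e$ with
$1-d_i/2<e\leq d_i/2$. For any integer $e$ put
\[
S_{i,e}=L_i^e|_{X_i}\cong[L_i^{e-1}\to L_i^e].
\]
A {\em label} is a pair $(J,e)$ with $|J|\leq n$ and
$e=(e_j)\in\prod_{j\in J}\Lambda_j$. Put $S_{J,e}=\bigotimes_{j\in J}S_{j,e_j}$.
The next statement is a variant of the decompositions of root stacks in
\cite{IU, BLS}.

\begin{proposition}\label{prop:fec}
For each label $(J,e)$ choose any set of $r(J)$ consecutive integers $l$. Then the
$N$ sheaves $S_{J,e}(l)$ form a full exceptional collection in a suitable order.
\end{proposition}
\begin{proof}
The functor $\pi_*$ is exact, and
$\pi_*\bigotimes_iL_i^{e_i}=\bigotimes_i\cO(\lfloor e_i/d_i\rfloor H_i)$,
compatibly with the sections of the $L_i$. Hence $\pi_*R\cHom(S_{J,e},S_{J',e'})$
is a tensor product of $m$ factors, one for each $i$. Fix $i$ and drop it from the
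notation. We have $\pi_*S_e=0$ unless $d$ divides $e$. Moreover
$R\cHom(S_e,\cO)=S_{1-e}[-1]$, and $R\cHom(S_e,S_{e'})$ has cohomology sheaves
$S_{e'-e}$ and $S_{e'-e+1}$. Therefore in the list
\[
\dots,\ S_2,\ S_1,\ \cO,\ S_0,\ S_{-1},\ \dots\qquad(e\in\Lambda)
\]
the complex $\pi_*R\cHom$ from a later term to an earlier term vanishes. From
$S_e$ to itself it is $\cO_H$.

Order the labels lexicographically using these lists. Different labels then give
semi-orthogonal objects, and $\pi_*R\cHom(S_{J,e},S_{J,e})$ is the structure sheaf
of $\bigcap_{j\in J}H_j\cong\PP^{r(J)-1}$. So the collection is exceptional when
each block is ordered by increasing $l$.

By the Koszul complex on $\PP^{r(J)-1}$, the subcategory that it generates contains
$S_{J,e}(l)$ for all $l$. The analogous tensor products with $|J|>n$ are zero. Hence
the subcategory contains every $\bigotimes_iL_i^{e_i}$. An object $F$ in its right
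orthogonal satisfies $\pi_*(F\otimes\bigotimes_iL_i^{e_i})=0$ for all $(e_i)$. These
line bundles realize all characters of all stabilizers, so $F=0$.
\end{proof}

\section{Convergence and semi-simplicity}

\subsection{The $I$-function}
We use one extended variable $t_i$ for each hyperplane, as is done in
\cite[Section 6]{IMRS} for $c=1$. For $k\geq0$ and $\nu\in\Z^m$ put
$\lambda_i=(k-\nu_i)/d_i$ and
\[
C(k,\nu)=\prod_{b=1}^k(p+bz)^c\ \prod_{i=1}^m
\frac{\prod_{b\leq0,\ \fracp{b}=\fracp{\lambda_i}}(p/d_i+bz)}
{\prod_{b\leq\lambda_i,\ \fracp{b}=\fracp{\lambda_i}}(p/d_i+bz)}\ \one_a,
\qquad a_i=d_i\fracp{-\lambda_i}.
\]
Here $\fracp{\cdot}$ is the fractional part, and $\one_a=0$ if $|J(a)|>n$. Define
\[
I(t,Q,z)=e^{p\log Q/z}\sum_{k\geq0}\ \sum_{\nu\in\Z^m_{\geq0}}
Q^k\frac{t^\nu}{\nu!\,z^{|\nu|}}\,C(k,\nu).
\]
It is homogeneous of degree $0$ if we put $\deg z=1$, $\deg t_i=1-1/d_i$,
$\deg Q=\delta$ and $\deg\log Q=0$.

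\begin{theorem}[Coates--Corti--Iritani--Tseng]\label{thm:mirror}
There are $\tau(t,Q)\in H[\![t,Q]\!]$ with $\tau(0,0)=0$ and
$\Upsilon\in H[z][\![t,Q]\!]$ such that
$I=\mathbf L(\tau(t,Q),Q,z)^{-1}\Upsilon$.
\end{theorem}

In other words, the $I$-function lies on Givental's cone. For $c\leq0$ this is the
mirror theorem for toric stacks \cite{CCIT2}. For $c>0$, $X$ is the zero locus of
$c$ sections of $\cO(1)$ on the toric stack obtained from $\PP^{m-1}$ by taking
roots of the coordinate hyperplanes. This line bundle is nef and is pulled back
from the coarse space. So the hypergeometric modification of the toric
$I$-function lies on the twisted cone \cite{CCIT1}, \cite[Section 5]{CCIT3}, and
the twisted fundamental solution restricts to that of $X$ \cite[Section 2]{Ir3}.
No condition on the sign of $\delta$ is involved; see also \cite{Wa}.

Put $D_i=z\partial_{t_i}$ and $\Theta=zQ\partial_Q$.

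\begin{lemma}\label{lem:equations}
For every $i$ and every $K\subset\{1,\dots,m\}$ with $|K|=\min(m,n+1)$,
\begin{align}
\Theta I&=(d_iD_i^{d_i}+t_iD_i)I,\label{eq:first}\\
\Theta^{r(K)}\prod_{i\in K}D_i\ I&=Q\prod_{j\notin K}(d_jD_j^{d_j-1}+t_j)\ I.
\label{eq:second}
\end{align}
\end{lemma}
\begin{proof}
Let $\epsilon_i$ be the coordinate vectors of $\Z^m$. On the coefficients,
$D_i$ replaces $C(k,\nu)$ by $C(k,\nu+\epsilon_i)$, $t_i$ replaces it by
$\nu_izC(k,\nu-\epsilon_i)$, and $\Theta$ multiplies it by $p+kz$. By definition
\[
d_iC(k,\nu+d_i\epsilon_i)=(p+kz-\nu_iz)C(k,\nu).
\]
This gives \eqref{eq:first}. It also shows that $d_jD_j^{d_j-1}+t_j$ replaces
$C(k,\nu)$ by $(p+(k+1)z)C(k,\nu-\epsilon_j)$. Since
\[
C(k+1,\nu+\epsilon_1+\dots+\epsilon_m)=(p+(k+1)z)^cC(k,\nu)
\]
and $r(K)+c=m-|K|$, the two sides of \eqref{eq:second} agree in positive degrees in
$Q$. Consider a term of degree $k=0$ on the left. For each $i\in K$ we have
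$\lambda_i<0$, so either $i\in J(a)$ or the $i$-th factor is divisible by $p$.
Thus the term is a multiple of some $p^l\one_a$ with $l+|J(a)|\geq n+1$, and it
vanishes.
\end{proof}

\subsection{An estimate for the gauge transformation}\label{sec:gauge}
From now on $\mathbf L$ is evaluated at $y=\tau(t,Q)$. Put
\[
x_i=\partial_{t_i}\tau,\qquad \xi=p+Q\partial_Q\tau.
\]
Let $\sigma$ be the column with entries $\mathbf L^{-1}\phi_\alpha$. Then
$D_i\sigma=A_i\sigma$ and $\Theta\sigma=A\sigma$, where $A_i$ and $A$ are the
transposed matrices of $x_i*$ and $\xi*$. They do not depend on $z$.

Let $\bb$ be the column with entries $\Theta^lD^aI$, indexed like the basis
$p^l\one_a$. By Theorem \ref{thm:mirror} we have $\bb=g\sigma$ for a matrix $g$ over
$\C[z][\![t,Q]\!]$, and $g=1$ at $t=Q=0$. This is a Birkhoff factorization, so its
factors are unique and hence homogeneous. It follows that $\tau$ is homogeneous,
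which means that
\begin{equation}\label{eq:eulerfield}
\cE=\delta\xi+\sum_i(1-1/d_i)t_ix_i.
\end{equation}
Since $t_i$ and $z$ have positive degree, every coefficient of $Q^k$ in $g$ is a
polynomial in $t,z$. The matrix $g|_{Q=0}$ has determinant of degree zero, so it isinvertible over $\C[t,z]$. We replace $\bb$ by $(g|_{Q=0})^{-1}\bb$, so that
$g=1+O(Q)$.

For $\eta,\rho>0$ and a matrix series $F=\sum_{k,j\geq0}F_{k,j}(t)Q^kz^j$, put
\[
\|F\|=\sum_{k,j}\ \sup_{|t_i|\leq\eta}|F_{k,j}(t)|\ \frac{\rho^k}{(k+1)^j},
\]
where $|\cdot|$ is an operator norm. This norm is submultiplicative. The operator
$zQ\partial_Q$ has norm at most $1$. On series divisible by $zQ$ it has an inverse
of norm at most $2$, with values divisible by $Q$.

\begin{proposition}\label{prop:gauge}
For small $\eta$ and $\rho$, the matrices $g$, $g^{-1}$, $A$ and $A_i$ have finite
norm. In particular, $A$, $A_i$ and $\tau$ converge near $t=Q=0$.
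\end{proposition}
\begin{proof}
{\bf Step 1.} We first derive a finite system of equations. Let
$\cD=\C[t,z,\Theta]\langle D_1,\dots,D_m\rangle$. It is positively graded, with
$\deg D_i=1/d_i$ and $\deg\Theta=1$. Let $\be$ be the column of all $D^aI$ with
$0\leq a_i<d_i$. By \eqref{eq:first} and the graded Nakayama lemma, every element of
$\cD I$ is a $\C[t,z,\Theta]$-linear combination of the entries of $\be$.

Next, take the quotient of $\cD$ by the left ideal generated by the operators
$\Theta-d_iD_i^{d_i}-t_iD_i$ and $\Theta^{r(K)}\prod_{i\in K}D_i$. Modulo $t$ and
$z$ it becomes a commutative ring in which $\Theta=d_iD_i^{d_i}$ for all $i$. In
this ring $\Theta^lD^a=0$ whenever $l+|J(a)|\geq n+1$. By the graded Nakayama lemma
and Lemma \ref{lem:equations}, every element of $\cD I$ is therefore a
$\C[t,z]$-linear combination of the entries of $\bb$ modulo $Q\,\cD I$. We obtain
\[
\be=U\bb+QP(\Theta)\be,\qquad
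\Theta\bb=A_0\bb+QP'(\Theta)\be,\qquad
D_i\bb=U_i\bb+QP_i(\Theta)\be,
\]
where $U,U_i,A_0$ are matrices over $\C[t,z]$ and $P,P',P_i$ are matrices over
$\C[t,z,\Theta]$. As $g=1+O(Q)$, we have $A_0=A|_{Q=0}$.

Write $\be=W\sigma$, $g=1+h$ and $A=A_0+B$. Then $\Theta\be=\Theta_A(W)\sigma$,
where $\Theta_A(W)=zQ\partial_QW+WA$. The second equation becomes
\[
zQ\partial_Qh+B=R,\qquad R:=A_0h-hA_0-hB+QP'(\Theta_A)W.
\]
Since $B$ does not depend on $z$, the triple $(h,B,W)$ satisfies
\begin{equation}\label{eq:fixed}
h=(zQ\partial_Q)^{-1}(R-R|_{z=0}),\qquad B=R|_{z=0},\qquad
W=U+Uh+QP(\Theta_A)W.
\end{equation}

\medskip\noindent
{\bf Step 2.} We solve \eqref{eq:fixed} by contraction. The matrix $A_0(0)$
represents the cup product with $p$, so it is nilpotent. Choose the norm on $\C^N$,
and then $\eta$, so that $\|A_0\|\leq1/20$. Put $\kappa=2\|U\|+1$. Consider the
triples with $h$ and $B$ divisible by $Q$ and
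\[
\max\big(\|h\|,\ \|B\|,\ \|W-U\|/\kappa\big)\leq1/20,
\]
with the metric given by the same maximum. On this complete metric space, $R$ has
norm at most $3/400+O(\rho)$ and Lipschitz constant at most $1/5+O(\rho)$. So for
small $\rho$ the right hand sides of \eqref{eq:fixed} define a contraction of the
space into itself.

Its fixed point is our formal solution. Indeed, suppose that the two agree modulo
$Q^k$. The difference of their coefficients of $Q^k$ in $h$ then has finite norm,
and this norm is at most $4\|A_0\|$ times itself. So the difference is zero, and
the coefficients of $Q^k$ in $B$ and $W$ agree too.

Thus $g$, $A$ and $W$ have finite norm, and so has $g^{-1}$ because $\|h\|<1$. The
third equation gives $A_i=g^{-1}(U_ig+QP_i(\Theta_A)W)|_{z=0}$. Finally, $x_i$ and
$\xi$ are rows of $A_i$ and $A$, and they determine $\tau$.
\end{proof}

Setting $z=0$ in Lemma \ref{lem:equations} gives relations which annihilate
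$\Upsilon|_{z=0}$. This element is $1$ at $t=Q=0$, so it is invertible. Hence, with
\[
f_i(x)=x^{d_i}+t_ix,
\]
the following identities hold in the quantum cohomology ring at $(\tau(t,Q),Q)$:
\begin{equation}\label{eq:relations}
x_if_i'(x_i)=\xi,\qquad
\xi^{r(K)}\prod_{i\in K}x_i=Q\prod_{j\notin K}f_j'(x_j).
\end{equation}
At $t=Q=0$ we have $\xi^lx^a=p^l\one_a$, because $g=1$ there. So $x_1,\dots,x_m$
generate this ring for all small $(t,Q)$.

\subsection{Big quantum cohomology}
The passage from the family $\tau(t,Q)$ to all parameters is the reconstruction
argument of \cite{HM} and \cite[Section 6]{IMRS}.

\begin{proposition}\label{prop:convergence}
The big quantum product converges near $y=Q=0$.
\end{proposition}
\begin{proof}
Write $y=\tau(t,Q)+\sum s_\alpha\phi_\alpha$, where the sum is over the basis vectors
other than $x_i(0,0)=\one_{\epsilon_i}$. Then $(t,s,Q)$ are analytic coordinates
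near the origin. Let $\Omega_i$ and $\Omega_\alpha$ be the operators of quantum
multiplication by $\partial y/\partial t_i$ and by $\phi_\alpha$. Choose $N$
monomials in $\Omega_1,\dots,\Omega_m$ which, at the origin, send $1$ to a basis of
$H$. Then $\Omega_\alpha$ is the unique linear combination of these monomials which
sends $1$ to $\phi_\alpha$. So $\Omega_\alpha=R_\alpha(\Omega_1,\dots,\Omega_m)$ for
a rational map $R_\alpha$ that is regular at the initial value. Flatness of the
quantum connection gives
\[
\frac{\partial\Omega_i}{\partial s_\alpha}
=\frac{\partial}{\partial t_i}R_\alpha(\Omega_1,\dots,\Omega_m).
\]
The $\Omega_i$ converge on $s=0$ by Proposition \ref{prop:gauge}. We now add the
variables $s_\alpha$ one at a time. At each stage the formal solution is unique, and
it converges by the Cauchy--Kovalevskaya theorem.
\end{proof}

We shrink $\eta$ and $\rho<1$ so that, for $|t_i|\leq\eta$ and $|Q|\leq\rho$, the
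point $(\tau(t,Q),Q)$ lies in the domain of convergence and the $x_i$ generate.

\subsection{The spectrum}\label{sec:spectrum}
Let $t_i\neq0$ have small argument. The critical points of $f_i$ are the points
$x_{i,e}$, $e\in\Lambda_i$, with
\[
x_{i,e}^{d_i-1}=-t_i/d_i,\qquad \arg x_{i,e}=\frac{\pi(2e-1)+\arg t_i}{d_i-1}.
\]
These arguments fix the branches of $\log t_i$ and $\log x_{i,e}$. The critical
values are $v_{i,e}=(1-1/d_i)t_ix_{i,e}$. Put $v_{J,e}=\sum_{j\in J}v_{j,e_j}$.

We take each $\arg t_i$ small and non-zero. Then for each $i$ the numbers $0$ and
$\Re v_{i,e}$ are distinct, and
\begin{equation}\label{eq:monotone}
\Re v_{i,1}>\Re v_{i,2}>\cdots,\qquad \Re v_{i,0}>\Re v_{i,-1}>\cdots.
\end{equation}
We then choose the moduli $|t_i|<\eta$ generically, so that the numbers
$\Re v_{J,e}$ are distinct for distinct labels. {\em The point $t$ is fixed from now
on.}

For a label $(J,e)$ and $l\in\Z$ define $\zeta=\zeta_{J,e,l}$ by
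\begin{equation}\label{eq:zeta}
r(J)\log\zeta=\log Q-2\pi\ii l+\sum_{i\notin J}\log t_i-\sum_{j\in J}\log x_{j,e_j}.
\end{equation}
Fix a generic value of $\Im\log Q$. Then there are exactly $r(J)$ consecutive
integers $l$ with $|\Im\log\zeta|<\pi$, and their values of $\Re\zeta/|\zeta|$ are
distinct. We use only these $l$. By \eqref{eq:rank} there are $N$ triples $(J,e,l)$.
We let $Q$ tend to $0$ along the chosen ray.

\begin{proposition}\label{prop:spectrum}
For small $Q$ the quantum cohomology at $(\tau(t,Q),Q)$ is semi-simple, and the
eigenvalues of $\cE*$ are
\[
u_{J,e,l}=v_{J,e}+r(J)\zeta+O(|\zeta|^2),\qquad \zeta=\zeta_{J,e,l}.
\]
Their real parts are distinct.
\end{proposition}
\begin{proof}
The generators $(x,\xi)$ embed the spectrum of the ring in $\C^{m+1}$ as a subscheme
of length $N$ satisfying \eqref{eq:relations}. Its points stay bounded as $Q\to0$.
So they approach solutions of \eqref{eq:relations} with $Q=0$. These solutions are
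indexed by the labels: $\xi=0$, $x_i=0$ for $i\notin J$, and $x_j=x_{j,e_j}$ for
$j\in J$.

All zeros of $xf_i'(x)$ are simple. Near the point $(J,e)$, the first relation
therefore expresses each $x_i$ as a holomorphic function of $\xi$, with
$x_i=\xi/t_i+O(\xi^2)$ for $i\notin J$. Take $K\supset J$. The second relation
becomes
\[
\xi^{r(J)}(1+O(\xi))=Q\prod_{i\notin J}t_i\Big/\prod_{j\in J}x_{j,e_j}.
\]
It has $r(J)$ small solutions $\xi=\zeta+O(|\zeta|^2)$, and they are simple. Our
scheme of length $N$ is thus contained in a reduced scheme with $N$ points, so the
two are equal.

By \eqref{eq:eulerfield} and \eqref{eq:relations}, $\cE=\sum f_i(x_i)-c\,\xi$. Here
$f_i(x_i)=\xi+O(\xi^2)$ for $i\notin J$, and $f_j(x_j)=v_{j,e_j}+O(\xi^2)$ for
$j\in J$. This gives the formula, because $m-|J|-c=r(J)$. The last assertion follows
from the choice of $t$ and of $\Im\log Q$.
\end{proof}

\section{Growth of flat sections}

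In this section $z$ is real and positive. For a function $F(z)$ we put
\[
\operatorname{gr}(F)=\limsup_{z\to0+}\ z\log|F(z)|.
\]

\subsection{A residue formula}
For $E\in K(X)$ define the formal central charge
\[
Z(E)=\big(I(t,Q,-z),\ z^{-\mu}z^{c_1(X)}\Psi(E)\big).
\]
It is a formal power series in $Q$ whose coefficients are polynomials in $\log Q$.
For $e\in\Z$ and $\Re s>0$ put
\begin{align}
G_{i,e}(s)&=\int_{\arg x=2\pi e/d_i}e^{-f_i(x)/z}x^{s-1}\,dx\notag\\
&=\sum_{\nu\geq0}\frac{(-t_i/z)^\nu}{d_i\,\nu!}\,
\Gamma\Big(\frac{s+\nu}{d_i}\Big)z^{(s+\nu)/d_i}\exp\frac{2\pi\ii e(s+\nu)}{d_i}.
\label{eq:G}
\end{align}
The series continues $G_{i,e}$ meromorphically, with at most simple poles at
$s\in\Z_{\leq0}$.

\begin{proposition}\label{prop:residue}
For $E=L_1^{e_1}\otimes\dots\otimes L_m^{e_m}$ we have
\[
Z(E)=(2\pi z)^{-n/2}\sum_{k\geq0}\Res_{s=-k}\
Q^{-s}\big(z^s\Gamma(s)\big)^{-c}\prod_{i=1}^mG_{i,e_i}(s)\,ds.
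\]
\end{proposition}
\begin{proof}
We move $z^{-\mu}$ to the first argument, where it becomes $z^\mu$. The term
$(k,\nu)$ of $z^\mu I(t,Q,-z)$ is
\[
z^{-n/2+ck-\sum\lambda_i}\,Q^{k-p}\,\frac{(-t/z)^\nu}{\nu!}
\Big(\frac{\Gamma(p)}{\Gamma(p-k)}\Big)^{c}
\prod_i\frac{\Gamma(p/d_i-\lambda_i)}{\Gamma(p/d_i+\fracp{-\lambda_i})}\ \one_a.
\]
It pairs with the component of $z^{c_1(X)}\Psi(E)$ on the inverse sector, which is
\[
(2\pi)^{-n/2}z^{\delta p}\,\Gamma(1+p)^{-c}\prod_i
\Gamma\Big(1-\fracp{\lambda_i}+\frac p{d_i}\Big)
\exp\Big(2\pi\ii e_i\Big(\frac p{d_i}-\lambda_i\Big)\Big).
\]
Put $J=J(a)$. The quotient
$\Gamma(1-\fracp{\lambda_i}+p/d_i)/\Gamma(p/d_i+\fracp{-\lambda_i})$ is $1$ for
$i\in J$ and $p/d_i$ otherwise. Also $\Gamma(p)/\Gamma(1+p)=1/p$. Together these
factors give $p^{r(J)}/\prod_{i\notin J}d_i$. Now apply \eqref{eq:integral} and put
$s=p-k$, so that $p/d_i-\lambda_i=(s+\nu_i)/d_i$. The result is the residue at
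$s=-k$ of the term $\nu$ of the expansion \eqref{eq:G}. If $|J|>n$, then both
contributions are zero: the order of the pole is at most $m-|J|-c\leq0$.
\end{proof}

Note that $G_{i,e+d_i}(s)=e^{2\pi\ii s}G_{i,e}(s)$ and
$-z\partial_{t_i}G_{i,e}(s)=G_{i,e}(s+1)$. Put $\Delta_{i,e}=G_{i,e}-G_{i,e-1}$. For
$E=S_{J,e}(l)$ and $\nu\in\Z^m_{\geq0}$ we get
\begin{equation}\label{eq:Z}
(-z\partial_t)^\nu Z(E)=(2\pi z)^{-n/2}\sum_{k\geq0}\Res_{s=-k}Q^{-s}\,\Phi(s)\,ds,
\end{equation}
where
\[
\Phi(s)=e^{2\pi\ii ls}\big(z^s\Gamma(s)\big)^{-c}
\prod_{i\notin J}G_{i,0}(s+\nu_i)\prod_{j\in J}\Delta_{j,e_j}(s+\nu_j).
\]

\subsection{One-dimensional estimates}
Put $w=sz$. We write $F\lesssim F'$ if $F\leq C'z^{-C'}F'$ for small $z$, with $C'$
independent of $s$ and $z$. Stirling's formula and the reflection formula give,
for $|w|\leq1$,
\begin{equation}\label{eq:stirling}
|z^s\Gamma(s)|^{\pm1}\lesssim\exp\big(\pm\Re(w\log w-w)/z\big).
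\end{equation}
Here $\log$ is the principal branch. For the upper sign we require $s$ to have
distance at least $1/2$ from $\Z_{\leq0}$.

\begin{lemma}\label{lem:oned}
Fix $i$ and an integer $\nu\geq0$. There are $\varepsilon,C>0$ such that for
$|w|\leq\varepsilon$ and $e\in\Lambda_i$,
\begin{itemize}
\item[a)] $|G_{i,0}(s+\nu)|\lesssim|z^s\Gamma(s)\,t_i^{-s}|\,\exp(C|w|^2/z)$,
\item[b)] $|\Delta_{i,e}(s+\nu)|\lesssim|x_{i,e}^s|\,
\exp\big((-\Re v_{i,e}+C|w|^2)/z\big)$.
\end{itemize}
\end{lemma}
\begin{proof}
We drop the index $i$.

a) Let $\kappa>0$ be small, let $z\leq\kappa$ and $\varepsilon\leq\kappa/2$, and put
$T=\lceil\kappa/z\rceil$. The constants $C_1,C_2,C_3$ below depend only on $t,d,\nu$.
Expand $e^{-x^d/z}$ on the positive real axis to $T$ terms, and put
$q=\Re s+\nu+dT$. Then
\[
G_0(s+\nu)=\sum_{j<T}\frac{(-1/z)^j}{j!}\,\Gamma(s+\nu+dj)\Big(\frac zt\Big)^{s+\nu+dj}
+R,\qquad
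|R|\leq\frac{\Gamma(q)}{z^TT!}\Big(\frac z{\Re t}\Big)^{q}.
\]
We have $q\geq3T/2$, $zq/\Re t\leq C_1\kappa$ and $\Gamma(q)\leq q^q$. For small
$\kappa$ this gives
\[
|R|\leq(3/\kappa)^T(C_1\kappa)^{3T/2}\leq\exp(-\kappa/z).
\]
By \eqref{eq:stirling}, $|R|\lesssim|z^s\Gamma(s)t^{-s}|$ once $\varepsilon$ is small
in terms of $\kappa$.

Divide the $j$-th term of the sum by $z^s\Gamma(s)t^{-s}$. The quotient has modulus
at most $\omega_j^{\nu+dj}/(z^jj!)$, where $\omega_j=(|w|+z(\nu+dj))/|t|\leq1$. As
$d\geq2$, for $j\geq1$ this is at most
\[
\frac{\omega_j^{2j}}{z^jj!}\leq\frac{(C_2|w|^2/z)^j}{j!}+(C_3zj)^j.
\]
Since $zj\leq\kappa$, the sum over $j$ is at most $\exp(C_2|w|^2/z)+1$ for small
$\kappa$.

b) Call a path $\gamma$ on the universal cover of $\C^*$ {\em good} if it has the
following properties. Its two ends are radial rays to infinity on which
$\Re x^d>0$. The function $\Re f|_\gamma$ attains its minimum only at $x_e$, and
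this minimum is non-degenerate. On a good path we have
$\Re(f(x)-v_e)\geq b\,|\log(x/x_e)|^2$ for some $b>0$, and therefore
\[
|w\log(x/x_e)|\leq\tfrac12\Re(f(x)-v_e)+|w|^2/(2b).
\]
Hence $\int_\gamma e^{-f/z}x^{s+\nu-1}dx$ satisfies the bound in b).

Let $\beta=\arg x_e+\arg t$, which is an argument of $v_e$. For
$x=x_e\,\varrho\exp(\ii\vartheta)$ we have
\begin{gather*}
\Re f(x)=\frac{|v_e|}{d-1}\big(d\varrho\cos(\beta+\vartheta)
-\varrho^d\cos(\beta+d\vartheta)\big),\\
d\arg x=\pi(2e-1)+\beta+d\vartheta.
\end{gather*}
So a ray with $\beta+d\vartheta\in(\pi/2,3\pi/2)$ can be rotated to the ray defining
$G_e$. A ray with $\beta+d\vartheta\in(-3\pi/2,-\pi/2)$ can be rotated to the ray
defining $G_{e-1}$. By the choice of $t$ we have $|\beta|<3\pi/2$ and
$|\beta|\neq\pi/2$.

Suppose that $|\beta|<\pi/2$, and put $\vartheta_\pm=(\pm\pi-2\beta)/(d+1)$. Let
$\gamma$ consist of the arc $\varrho=1$, $\vartheta_-\leq\vartheta\leq\vartheta_+$,
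and the two rays $\vartheta=\vartheta_\pm$, $\varrho\geq1$. On the arc, the
derivative of $\Re f$ is a positive multiple of
\[
\cos\big(\beta+(d+1)\vartheta/2\big)\,\sin\big((d-1)\vartheta/2\big),
\]
which has the sign of $\vartheta$. On the rays we have
$|\beta+\vartheta_\pm|<\pi/2$ and
$\beta+d\vartheta_\pm=\pm\pi-(\beta+\vartheta_\pm)$, so $\Re f$ increases with
$\varrho$. Thus $\gamma$ is good, and the integral over it is $\Delta_e$.

Suppose that $\beta>\pi/2$, so that $e\geq1$ and $\Re v_e<0$. Let $\gamma$ come in
along the positive real axis, follow a small arc around the origin, and go out along
the ray $\vartheta=0$. This path is good, and the integral over it is
$G_e-G_0=\Delta_1+\dots+\Delta_e$. By induction on $e$ and \eqref{eq:monotone}, the
terms $\Delta_1,\dots,\Delta_{e-1}$ also satisfy the bound required for $\Delta_e$,
if $\varepsilon$ is small. This proves b) for $\Delta_e$. The case $\beta<-\pi/2$ is
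the same, with $G_0-G_{e-1}=\Delta_e+\dots+\Delta_0$.
\end{proof}

By \eqref{eq:first}, the entries of $\bb$ are $\C[t,z]$-linear combinations of
finitely many series $D^\nu I$. Choose $\varepsilon\leq1$ and $C$ which work for all
these $\nu$. Enlarging $C$ and then shrinking $\varepsilon$, we may assume that
$4C\varepsilon\leq1$ and that, for $|w|\leq\varepsilon$ and every triple $(J,e,l)$,
\begin{equation}\label{eq:Phi}
|Q^{-s}\Phi(s)|\lesssim\big|z^s\Gamma(s)\,\zeta^{-s}\big|^{r(J)}
\exp\big((-\Re v_{J,e}+C|w|^2)/z\big).
\end{equation}
This follows from Lemma \ref{lem:oned} and \eqref{eq:zeta}. None of the constants
depends on $Q$.

\subsection{The truncated series}
Put $M=\lfloor\varepsilon/(2z)\rfloor$. For a power series $F$ in $Q$, let
$F^{\leq M}$ be the sum of its terms of degree at most $M$.

\begin{lemma}\label{lem:truncated}
Let $E=S_{J,e}(l)$ and let $\nu$ be as above. For small $Q$,
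\[
\operatorname{gr}\Big(\big((-z\partial_t)^\nu Z(E)\big)^{\leq M}\Big)\leq
-\Re\big(v_{J,e}+r(J)\zeta\big)+O(|\zeta|^2).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:Z}, the truncated series is an integral over a closed contour around
$s=0,-1,\dots,-M$. Put $F(w)=w(\log w-\log\zeta-1)$. Then $F(\zeta)=-\zeta$, the
function $\Re F$ is continuous on $\C$, and
\[
\frac{\partial\Re F}{\partial\Re w}=\log|w/\zeta|,\qquad
\frac{\partial\Re F}{\partial\Im w}=\arg\zeta-\arg w.
\]
By \eqref{eq:stirling} and \eqref{eq:Phi}, it is enough to find a contour of bounded
length in the disc $|w|\leq\varepsilon$, at distance at least $z/2$ from the poles,
on which
\begin{equation}\label{eq:contour}
r(J)\Re F(w)+C|w|^2\leq-r(J)\Re\zeta+O(|\zeta|^2)+o(1)\qquad(z\to0).
\end{equation}
By symmetry we may assume that $0\leq\arg\zeta<\pi$.

We begin with the right hand part of the contour. If $\Re\zeta>0$, take the segment
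$\Re w=\Re\zeta$, $|\Im w|\leq3|\zeta|$. If $\Re\zeta\leq0$, take the segments from
$-3\ii|\zeta|$ to $0$ and from $0$ to $3\zeta$. On the first of these
$\Re F\leq0\leq-\Re\zeta$, and on the second
$\Re F(y\zeta)=y(\log y-1)\Re\zeta\leq-\Re\zeta$. We modify them within distance
$O(z)$ of the origin so as to pass to the right of the poles. In both cases
$\Re F\leq-\Re\zeta+o(1)$ and $|w|\leq4|\zeta|$, so \eqref{eq:contour} holds.

From the two end points go horizontally to the left, up to the line
$\Re s=-M-1/2$. On these segments $|w|\geq3|\zeta|$. After a distance $y$, therefore,
$\Re F$ has dropped by at least $y$, while
\[
C|w|^2\leq32C|\zeta|^2+2Cy^2\leq32C|\zeta|^2+y/2.
\]
So \eqref{eq:contour} holds with a margin of $y/2$. At the left corners this margin
is at least $\varepsilon/8$ when $Q$ and $z$ are small. We close the contour by a
vertical segment. Along it the left hand side of \eqref{eq:contour} varies by
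$O(|\zeta|)$, which is less than the margin.
\end{proof}

\subsection{From the truncated series to the flat section}

\begin{proposition}\label{prop:growth}
For small $Q$, the flat sections at $(\tau(t,Q),Q)$ satisfy
\[
\operatorname{gr}\big(\frs(S_{J,e}(l))\big)\leq-\Re u_{J,e,l}+O(|\zeta_{J,e,l}|^2).
\]
\end{proposition}
\begin{proof}
Put $E=S_{J,e}(l)$. Let $\mathbf y$ be the column with entries
$(\phi_\alpha,\frs(E))$. Let $\mathbf Z$ be the column obtained by pairing the entries
of $\bb(-z)$ with $z^{-\mu}z^{c_1(X)}\Psi(E)$. By \eqref{eq:unitary} and
$\bb=g\sigma$,
\begin{equation}\label{eq:formal}
\mathbf y=g^{-1}(-z)\,\mathbf Z.
\end{equation}
This is an identity of formal power series in $Q$, in which $\ell=\log Q$ is an
independent variable. Fix a value of $\ell$ and let $Q$ range over the disc
$|Q|\leq\rho$. We have three bounds, uniform on this disc. In them $C_\ell$ may
depend on $\ell$, but $C_0$ does not.

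First, $|\mathbf y|\leq C_\ell\,e^{C_0/z}$ for $z\leq1$. Indeed, $\frs(E)$ is
holomorphic in $Q$ and is annihilated by $\nabla_{z\partial_z}$, and $\cE*$ is
bounded on the disc. So this follows from Gronwall's inequality.

Second, $|\mathbf Z^{\leq M}|\leq C_\ell\,e^{C_0/z}$. To see this, compute the
residue in \eqref{eq:Z} on the circle $|s+k|=1/2$, where $Q^{-s}$ stands for
$Q^ke^{-(s+k)\ell}$, and use \eqref{eq:stirling} and Lemma \ref{lem:oned}.

Third, $|(g^{-1}(-z))^{\leq M}|\leq\|g^{-1}\|$, since $z\leq1/(M+1)$ for small $z$.
This is finite by Proposition \ref{prop:gauge}.

By \eqref{eq:formal}, the holomorphic function
$\mathbf y-(g^{-1}(-z))^{\leq M}\,\mathbf Z^{\leq M}$ of $Q$ is divisible by
$Q^{M+1}$. By the Schwarz lemma, its modulus is at most a constant times
$(|Q|/\rho)^{M+1}e^{C_0/z}$. We now put $Q=e^\ell$. The difference has growth rate at
most
\[
C_0-\frac\varepsilon2\log\frac\rho{|Q|},
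\]
which tends to $-\infty$ with $Q\to0$. The entries of $\mathbf Z^{\leq M}$ are
bounded by Lemma \ref{lem:truncated}. The claim now follows from
Proposition \ref{prop:spectrum}.
\end{proof}

\section{Proof of the main theorem}

\begin{theorem}\label{thm:main}
Let $X$ be a Geigle--Lenzing projective space. Then,
\begin{itemize}
\item[(1)] The big quantum product converges near the large radius limit.
\item[(2)] It is generically semi-simple.
\item[(3)] Gamma Conjecture II holds. In particular, the Stokes matrix is the Gram
matrix of a full exceptional collection.
\end{itemize}
\end{theorem}
\begin{proof}
Parts (1) and (2) are Propositions \ref{prop:convergence} and \ref{prop:spectrum}.
For (3), take $t$ and a small $Q$ as in Section \ref{sec:spectrum}. Number the
eigenvalues so that $\Re u_1>\dots>\Re u_N$, and let $F_j$ be the sheaf $S_{J,e}(l)$
corresponding to $u_j$. We use the admissible phase $\varphi=-\pi/2$, for which
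$\Im(e^{-\ii\varphi}u)=\Re u$. Its sector contains the rays $\arg z=0$ and
$\arg z=-\pi$.

\medskip\noindent
{\bf Step 1.} We claim that for every $j$,
\begin{equation}\label{eq:flag}
\operatorname{span}\big(\frs(F_1),\dots,\frs(F_j)\big)
=\operatorname{span}(Y_1,\dots,Y_j).
\end{equation}
The real parts of two eigenvalues with different labels differ by at least a
positive constant. For two eigenvalues with the same label they differ by at least a
positive multiple of $|\zeta|$. The error in Proposition \ref{prop:growth} is
$O(|\zeta|^2)$, so for small $Q$ we have
$\operatorname{gr}(\frs(F_j))<-\Re u_{j+1}$ for all $j<N$. On the other hand, a
non-zero combination $\sum c_iY_i$ has growth rate $-\Re u_i$, where $i$ is the
largest index with $c_i\neq0$. This gives one inclusion in \eqref{eq:flag}. By
Proposition \ref{prop:fec} and \eqref{eq:euler} the sections $\frs(F_j)$ are linearly
independent, so equality holds.

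\medskip\noindent
{\bf Step 2.} Let $\cC_j\subset D^b(X)$ be the subcategory generated by
$F_1,\dots,F_j$. In the order inherited from Proposition \ref{prop:fec}, these
objects form an exceptional collection. Mutate $F_j$ to the right end of it, and call
the result $E_j$. Then $E_j$ is exceptional and $\cC_j=\langle\cC_{j-1},E_j\rangle$.
Hence $E_1,\dots,E_N$ is a full exceptional collection.

\medskip\noindent
{\bf Step 3.} Let $z\to0+$ in the constant
\[
[Y_i,Y_j)=e^{(u_i-u_j)/z}\big((\psi_i,\psi_j)+o(1)\big).
\]
We get $[Y_j,Y_j)=1$, and $[Y_i,Y_j)=0$ for $i>j$. So the multiples of $Y_j$ are the
only elements $s$ of the space \eqref{eq:flag} with $[s,Y_i)=0$ for all $i<j$. By
\eqref{eq:euler}, Step 1 and Step 2, $\frs(E_j)$ is such an element. Since
$\chi(E_j,E_j)=1$, we have $\frs(E_j)=\pm Y_j$. Replacing $E_j$ by $E_j[1]$ where
necessary gives $\frs(E_j)=Y_j$. By \eqref{eq:euler}, the Stokes matrix is
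$(\chi(E_i,E_j))_{i,j}$.
\end{proof}

\begin{remark}
The proof is explicit. Up to shifts, the collection $E_1,\dots,E_N$ is obtained by
mutating the line bundles $S_{J,e}(l)$ on the strata into the order of decreasing
$\Re(v_{J,e}+r(J)\zeta_{J,e,l})$.
\end{remark}

\begin{remark}
By Teleman's theorem \cite{Te}, part (2) implies that at a semi-simple point the
Gromov--Witten classes of $X$ in all genera are given by Givental's formula. Parts (1)
and (2) hold in particular when $K_X$ is ample, which cannot happen for a variety of
positive dimension.
\end{remark}

\end{document}
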